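\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Fp}{\mathcal{F}^{+}}
\newcommand{\Fn}{\mathcal{F}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mn}{\mathcal{M}^{-}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Second derivative estimates for a segregation problem]{Second derivative estimates at the interface of a Pucci type segregation problem}
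\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-phase segregation problem of Caffarelli, Patrizi, Quitalo and Torres, in which the positive phase is governed by a concave operator and the negative phase by a convex one. They constructed Lipschitz solutions and proved that the regular part of the interface is $C^{1,\alpha}$. We prove that, in every dimension and for all ellipticity constants, solutions are $C^{1,\alpha}$ across the whole interface and $C^{1,1}$ across its regular part. The latter regularity is optimal, and it makes the regular part a $C^{1,1}$ hypersurface. This hypersurface is $C^{2,\gamma}$ if the operators are $C^1$ away from the origin, or if the ellipticity ratio is close to one. In the second case solutions are $C^{1,1}$ at singular points too. For all the operators considered, adding almost any constant to the boundary datum gives an interface of finite area whose singular part has zero area. The main tool is a maximum principle for a suitably normalized difference of the two operators.
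\end{abstract}

\maketitle

\section{Introduction}
The problem studied here comes from a model of two populations with nonlinear diffusion and strong competition,
\[
\Mn(D^2u_1^\ep)=\frac1\ep u_1^\ep u_2^\ep=\Mn(D^2u_2^\ep)\quad\text{in }\Om\subset\R^n,
\]
where $\mathcal M^\pm$ denote the Pucci extremal operators. Quitalo \cite{Q} showed that the densities segregate as $\ep\to0$. The difference $u$ of the limit densities is a viscosity solution of
\begin{equation}\label{P}
\begin{cases}
\Fn(D^2u)=0&\text{in }\{u>0\},\\
\Fp(D^2u)=0&\text{in }\{u<0\},\\
\Fn(D^2u)\le0\le\Fp(D^2u)&\text{in }\Om,
\end{cases}
\end{equation}
with $\mathcal F^\pm=\mathcal M^\pm$.

Caffarelli, Patrizi, Quitalo and Torres \cite{CPQT} studied \eqref{P} for a class of rotation invariant operators, with $\Fn$ concave and $\Fp$ convex, which we recall in Section \ref{sec:op}. They call a point $x_0$ of the free boundary $\Gamma:=\p\{u>0\}\cap\Om$ \emph{regular} if
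\begin{equation}\label{reg}
\liminf_{r\to0}\frac1r\sup_{B_r(x_0)}|u|>0.
\end{equation}
They proved that Lipschitz solutions exist, that the slopes of $u^+$ and $u^-$ agree on $\Gamma$ in the viscosity sense, and that the set $\cR$ of regular points is open in $\Gamma$ and of class $C^{1,\alpha}$ for some $\alpha>0$. Casey, Mihaila, Soria-Carro and Torres-Latorre \cite{CMST} recently extended these results to the parabolic problem without convexity assumptions. They also showed that $u$ is differentiable in space at each point of $\Gamma$, and they list the size of the singular set as an open problem.

Our main purpose is to bound the second derivatives of $u$ up to the interface. Near a regular point, \eqref{P} is a perturbation of the transmission problem
\begin{equation}\label{T}
\Fn(D^2v)=0\ \text{ in }\{x_n>0\},\qquad \Fp(D^2v)=0\ \text{ in }\{x_n<0\},\qquad v\in C^1.
\end{equation}
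Such problems have $C^{1,\alpha}$ estimates, by De Silva, Ferrari and Salsa \cite{DFS}; see also \cite{E}. Second order estimates were obtained by Soria-Carro and Stinga \cite{SCS} for one concave operator on both sides, and by Hayashi and Takimoto \cite{HT} for two quasiconcave operators which are close to each other. The lack of a general Evans--Krylov theorem for transmission problems is pointed out in \cite{DS}. In \eqref{T} the operators need not be close, and their convexities are opposite. Pure second derivatives are thus subsolutions on one side and supersolutions on the other.

We prove that nevertheless $u$ is $C^{1,1}$ near $\cR$, for every pair of operators in \cite{CPQT} and in every dimension. In particular the free boundary theorem of \cite{CPQT} holds with $\alpha=1$. Except in the harmonic case, $D^2u$ jumps wherever $\cR$ is curved, so this regularity of $u$ is optimal. Under an additional assumption on the operators we show that $\cR$ is $C^{2,\gamma}$. We also prove three results which involve the singular points: an interior $C^{1,\alpha}$ estimate, an interior $C^{1,1}$ estimate when the ellipticity ratio is close to one, and the fact that for generic boundary data the singular set has zero $(n-1)$-dimensional measure.

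Here is the idea behind the second derivative bound. We write $\mathcal F^\pm$ as Bellman operators and divide each linear operator by its coefficient of $\p_{nn}$. This gives operators $G^\pm$ with the same zero sets as $\mathcal F^\pm$. For a solution of \eqref{T}, the function
\[
\Phi(D^2v):=G^+(D^2v)-G^-(D^2v)
\]
is comparable to $|D^2v|$ and is a subsolution on \emph{both} sides. It does not contain $v_{nn}$, which is the only second derivative that can jump, and it turns out to satisfy a maximum principle across the interface. We prove this for a finite difference scheme, where it follows from the inequality $\sup\inf\le\inf\sup$ and requires no smoothness. We then transfer it to a curved interface by an iteration with summable errors. Subsolutions built from a convex and a concave operator were used, for equations without an interface, by Cabr\'e and Caffarelli \cite{CaC} and by Collins \cite{Co}. Our passage from $C^{1,1}$ to $C^{2,\gamma}$ follows the strategy of Caffarelli and Yuan \cite{CY}.

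We do not settle three natural questions. For a general ellipticity ratio we do not bound $D^2u$ near singular points, and we do not prove that $\cR$ is $C^{2,\gamma}$ for the Pucci operators when $n\ge3$. Nor do we estimate the size of the singular set of every solution.

\subsection{Organization of the paper}
Section \ref{sec:op} introduces the operators and Section \ref{sec:main} states the results. Section \ref{sec:back} collects the known facts that we use. The gradient estimate is proven in Section \ref{sec:C1a}. Section \ref{sec:max} contains the maximum principle for $\Phi$, from which the regularity of $\cR$ is derived in Sections \ref{sec:C11} and \ref{sec:C2a}. Sections \ref{sec:glob} and \ref{sec:gen} concern the singular points.

\section{The operators $\Fn$ and $\Fp$. Notation}\label{sec:op}
Let $n\ge2$ and $0<\lambda\le1\le\Lambda$. Let $\mathcal A^1,\mathcal A^2$ be sets of symmetric matrices with eigenvalues in $[\lambda,\Lambda]$. As in \cite{CPQT}, we assume that both sets contain the identity $I$ and are invariant under $A\mapsto OAO^t$ for all orthogonal $O$, and we put
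\[
\Fn(M):=\inf_{A\in\mathcal A^1}\tr(AM),\qquad \Fp(M):=\sup_{A\in\mathcal A^2}\tr(AM).
\]
The largest choice of $\mathcal A^1,\mathcal A^2$ gives $\mathcal M^\pm$. We write $|M|$ for the Euclidean norm of $M$ and $M^\circ$ for its traceless part, and we set
\[
a_i:=\sup_{A\in\mathcal A^i}\Big|\frac{nA}{\tr A}-I\Big|,\qquad a:=\max\{a_1,a_2\}.
\]
If $a=0$, the solutions of \eqref{P} are the harmonic functions. \emph{We assume from now on that $a>0$.}

Let $\mathcal B^-:=\{A/A_{nn}:A\in\mathcal A^1\}$ and $\mathcal B^+:=\{A/A_{nn}:A\in\mathcal A^2\}$. Define
\begin{gather*}
G^-(M):=\inf_{B\in\mathcal B^-}\tr(BM),\qquad G^+(M):=\sup_{A\in\mathcal B^+}\tr(AM),\\
\Phi:=G^+-G^-,\qquad \cN(M):=\sup_{A\in\mathcal B^+\cup\mathcal B^-}\tr(AM).
\end{gather*}
The operators $G^\pm$ and $\cN$ are uniformly elliptic, and $G^\pm(M)$ has the same sign as $\mathcal F^\pm(M)$. The function $\Phi$ is convex and nonnegative. Adding $te_n\otimes e_n$ to $M$ adds $t$ to $G^\pm(M)$ and to $\cN(M)$, and does not change $\Phi(M)$.

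\begin{lem}\label{gap}
If $\Fn(M)=0$ then $\tr M\ge c(n)a_1|M^\circ|$, and if $\Fp(M)=0$ then $-\tr M\ge c(n)a_2|M^\circ|$. Moreover, there is $C_*$, depending on the operators, such that
\begin{equation}\label{gapeq}
|M|\le C_*\big(|G^+(M)|+|G^-(M)|\big)\quad\text{for all }M.
\end{equation}
In particular, $|M|\le C_*\Phi(M)$ whenever $G^+(M)=0$ or $G^-(M)=0$.
\end{lem}
\begin{proof}
Let $E,N$ be nonzero symmetric traceless matrices. The function $O\mapsto\tr(OEO^tN)$ has mean zero on the orthogonal group. It is not constant, as one sees by diagonalizing $E$ and $N$ and exchanging two eigenvalues. By compactness its maximum is at least $c(n)|E||N|$.

If $\Fn(M)=0$ and $E=nA/\tr A-I$ with $A\in\mathcal A^1$, then $\tr M\ge-\tr(OEO^tM^\circ)$ for all $O$. This gives the first inequality, and the second is analogous. Since $a>0$, it follows that $G^+$ and $G^-$ vanish together only at $M=0$. Then \eqref{gapeq} follows by homogeneity.
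\end{proof}

\subsection{Some examples}
In one of the results we use the condition
\begin{equation}\label{S}
\text{the cones }\{\mathcal F^\pm=0\}\setminus\{0\}\text{ are $C^1$ hypersurfaces.}
\end{equation}
These cones are Lipschitz graphs in the direction $e_n\otimes e_n$, so \eqref{S} means that $G^\pm$ is $C^1$ near each of its zeros other than the origin. The condition holds if $\mathcal F^\pm$ are $C^1$ away from the origin, for instance for the operators $\tr M\pm r_0|M|$, $0<r_0<1$, considered in \cite{CPQT}. It always holds if $n=2$, since the cones then have the form $\{\tr M=c|M^\circ|\}$. It fails for the Pucci operators if $n\ge3$.

\subsection{Notation}
A \emph{solution} is a continuous viscosity solution of \eqref{P}. The class of solutions is invariant under isometries of $\R^n$, dilations, and multiplication by positive constants, and is closed under locally uniform limits. We write $x=(x',x_n)$, $B_r=B_r(0)$ and $\jx=(1+|x|^2)^{1/2}$. Unless otherwise stated, the positive constants $C,c$ depend only on $n,\lambda,\Lambda$ in Section \ref{sec:C1a}, and may also depend on $\mathcal F^\pm$ elsewhere.

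\section{Main results}\label{sec:main}
\begin{thm}\label{thm1}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, such that every solution in $B_1$ satisfies
\[
\|u\|_{C^{1,\alpha}(B_{3/4})}\le C\|u\|_{L^\infty(B_1)}.
\]
\end{thm}

By Theorem \ref{thm1} and \eqref{reg}, the zero set of a solution is the disjoint union of
\[
\cR=\{u=0,\ \nabla u\ne0\}\qquad\text{and}\qquad\Sigma=\Sigma(u):=\{u=0,\ \nabla u=0\}.
\]
The next theorem is our principal result.

\begin{thm}\label{thm2}
Every solution in $\Om$ belongs to $C^{1,1}_{\rm loc}(\Om\setminus\Sigma)$, and $\cR$ is locally a hypersurface of class $C^{1,1}$. If $\Om=B_1$ and $|u|\le1$, then
\begin{equation}\label{hess}
|D^2u|\le C|\nabla u|^{1-1/\alpha}\quad\text{in }B_{1/2}\cap\{u\ne0,\ \nabla u\ne0\}.
\end{equation}
On the other hand, $u$ is not $C^2$ in any neighborhood of a regular point, unless $\Gamma$ coincides with a hyperplane near that point.
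\end{thm}

In the next two theorems $c_n>0$ is a constant depending only on $n$.

\begin{thm}\label{thm3}
Assume that either \eqref{S} holds or $\Lambda/\lambda\le1+c_n$. There is $\gamma\in(0,1)$, depending on the operators, such that every solution is locally $C^{2,\gamma}$ up to $\cR$ from each side, and $\cR$ is locally a hypersurface of class $C^{2,\gamma}$.
\end{thm}

\begin{thm}\label{thm4}
If $\Lambda/\lambda\le1+c_n$, every solution in $B_1$ satisfies
\[
\|u\|_{C^{1,1}(B_{1/2})}\le C\|u\|_{L^\infty(B_1)}.
\]
\end{thm}

The last result holds again for all operators.

\begin{thm}\label{thm5}
Let $\Om$ be a bounded smooth domain and let $f\in C^{1,\beta}(\p\Om)$ for some $\beta>0$. For $t\in\R$ let $u_t\in C(\overline\Om)$ be the unique solution equal to $f+t$ on $\p\Om$. Then the sets $\{u_t=0\}$ are the level sets of one Lipschitz function, and for almost every $t$
\[
\mathcal H^{n-1}(\{u_t=0\}\cap\Om)<\infty,\qquad\mathcal H^{n-1}(\Sigma(u_t))=0.
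\]
\end{thm}

\section{Background: viscosity solutions and transmission problems}\label{sec:back}
We use freely the Harnack and weak Harnack inequalities, the H\"older estimate with right-hand side in $L^n$, and the Evans--Krylov estimate; see \cite{CC}. In particular, solutions are $C^2$ in $\{u\ne0\}$. For $C^{1,1}$ functions, an elliptic inequality with continuous data holds in the viscosity sense if and only if it holds almost everywhere \cite{L}.

We also use the following standard consequence of the theorem on sums \cite{CIL}. Let $(F,\mathcal E)$ be one of the pairs $(\mathcal F^\pm,\Mp)$, $(G^\pm,\cN)$, so that $F(X+Y)-F(X)\le\mathcal E(Y)$. For continuous $u,v,g_1,g_2$, in the viscosity sense,
\begin{equation}\label{diff}
F(D^2u)\ge g_1,\quad F(D^2v)\le g_2\quad\Longrightarrow\quad\mathcal E(D^2(u-v))\ge g_1-g_2.
\end{equation}

\begin{thm}[{\cite[Theorem 3.2]{DFS}}]\label{DFS}
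Let $F_1,F_2$ be uniformly elliptic, with $F_i(0)=0$. Let $z\in C(B_1)$, $|z|\le1$, solve $F_1(D^2z)=0$ in $\{x_n>0\}$ and $F_2(D^2z)=0$ in $\{x_n<0\}$. Assume that $p\ge q$ (resp.\ $p\le q$) whenever a function $Q(x')+px_n^+-qx_n^-$, with $Q$ a quadratic polynomial, touches $z$ from above (resp.\ below) at a point of $\{x_n=0\}$. Then $\|z\|_{C^{1,\bar\alpha}(B_{1/2})}\le C$, where $\bar\alpha>0$ and $C$ depend only on $n$ and the ellipticity constants.
\end{thm}

The condition on $\{x_n=0\}$ holds if $z\in C^1$. It also holds if $\Mn(D^2z)\le0\le\Mp(D^2z)$ in $B_1$, for some ellipticity constants. Indeed, if the test function touches from above and $p<q$, then so does $Q(x')+\frac{p+q}2x_n-Kx_n^2$ for every $K$, which is impossible. The other case is the same.

\section{Proof of Theorem \ref{thm1}}\label{sec:C1a}
\begin{lem}\label{comp}
If $u$ and $v$ are solutions, then $\Mp(D^2(u-v)^+)\ge0$.
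\end{lem}
\begin{proof}
At a point where $u>v$, either $u>0$ or $v<0$. Near that point we have $\Fn(D^2u)=0\ge\Fn(D^2v)$ in the first case, and $\Fp(D^2u)\ge0=\Fp(D^2v)$ in the second. Now use \eqref{diff}.
\end{proof}

\begin{remark}\label{exist}
In a bounded domain the lemma gives $\sup_\Om(u-v)^+\le\sup_{\p\Om}(u-v)^+$. So the Dirichlet problem has at most one solution. If $\Om$ is smooth, a solution exists for smooth data by \cite[Theorem 3.1]{CPQT} (for data of one sign, one solves a single equation). By approximation, it exists for all continuous data.
\end{remark}

\begin{lem}\label{lip}
If $u$ is a solution in $B_1$ and $|u|\le1$, then $\Lip(u,B_{1/2})\le C$.
\end{lem}
\begin{proof}
Let $x\ne y$ be points of $B_{1/2}$ with midpoint $m$, and let $\pi$ be the reflection which exchanges them. By Lemma \ref{comp}, $(u-u\circ\pi)^+$ is a subsolution for $\Mp$ in $B_{1/2}(m)$. It is at most $2$ and vanishes on the hyperplane of reflection. The usual boundary barrier in a half ball gives $u(x)-u(y)\le C|x-m|$.
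\end{proof}

The following alternative is familiar from the theory of the $p$-Laplacian; see for example \cite{JS}.

\begin{lem}\label{alt}
For every $\ep>0$ there is $\mu\in(0,1/2)$ with the following property. If $u$ is a solution with $\Lip(u,B_1)\le1$, then either $\Lip(u,B_{1/4})\le1-\mu$, or $|u-u(0)-e\cdot x|\le\ep/4$ in $B_{1/4}$ for some unit vector $e$.
\end{lem}
\begin{proof}
If the first alternative fails, then $\p_eu(y)>1-\mu$ for some $y\in B_{1/4}$ and some unit vector $e$. For small $h>0$, the function $1-(u(\cdot+he)-u)^+/h$ is a nonnegative supersolution for $\Mn$ in $B_{3/4}$, by Lemma \ref{comp}, and it is less than $\mu$ at $y$. We apply the weak Harnack inequality and let $h\to0$, to get $\|1-(\p_eu)^+\|_{L^{p_0}(B_{1/2})}\le C\mu$ for some $p_0>0$. Almost everywhere,
\[
|\nabla u-e|^2\le2(1-\p_eu)\le4\big(1-(\p_eu)^+\big)\le4.
\]
So $\nabla u-e$ is small in $L^{2n}(B_{1/2})$ if $\mu$ is small, and Morrey's inequality concludes the proof.
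\end{proof}

The second alternative is handled by improvement of flatness, as in \cite{D,DFS,CMST}.

\begin{lem}\label{flat}
There are $\rho,\ep_*\in(0,1)$ with the following property. Let $u$ be a solution in $B_1$ and let $\ell$ be affine, with $|\nabla\ell|\ge1/2$ and $|u-\ell|\le\ep\le\ep_*$ in $B_1$. Then there is an affine $\ell'$ with $|u-\ell'|\le\ep\rho^{1+\bar\alpha/2}$ in $B_\rho$ and $|\nabla\ell'-\nabla\ell|\le C\ep$.
\end{lem}
\begin{proof}
Suppose that the statement fails, with the constants $\rho,C$ found below, for $u_k,\ell_k$ and $\ep_k\to0$. The functions $z_k=(u_k-\ell_k)/\ep_k$ satisfy $|z_k|\le1$ and $\Mn(D^2z_k)\le0\le\Mp(D^2z_k)$. Along a subsequence they converge locally uniformly to a function $z$ with the same properties, and $\ell_k/|\nabla\ell_k|\to e\cdot x-b$ with $|e|=1$ and $b\in[-\infty,\infty]$. Hence $\Fn(D^2z)=0$ in $\{e\cdot x>b\}$ and $\Fp(D^2z)=0$ in $\{e\cdot x<b\}$.

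If $|b|\le1/8$ we apply Theorem \ref{DFS} in $B_{1/2}(be)$. Otherwise we apply the Evans--Krylov estimate in $B_{1/8}$. In both cases $\|z\|_{C^{1,\bar\alpha}(B_{1/16})}\le C$. Fix $\rho<1/16$ with $C\rho^{\bar\alpha/2}\le1/2$. For large $k$, the function $\ell'=\ell_k+\ep_k(z(0)+\nabla z(0)\cdot x)$ then satisfies the conclusion, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By Lemma \ref{lip}, translation and scaling, it is enough to show that a solution with $\Lip(u,B_1)\le1$ satisfies
\begin{equation}\label{camp}
\inf_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_r)}\le Cr^{1+\alpha},\qquad0<r\le1.
\end{equation}
Fix $\ep\le\ep_*$ so small that Lemma \ref{flat} can be iterated indefinitely, starting from a slope of length $1$. Let $\mu$ be given by Lemma \ref{alt}, and choose $\alpha\in(0,\bar\alpha/2]$ with $1-\mu\le4^{-\alpha}$.

Apply Lemma \ref{alt} successively to $4^k(1-\mu)^{-k}u(4^{-k}x)$, $k\ge0$. If the first alternative always holds, \eqref{camp} follows. Otherwise let $k$ be the first index at which it fails. Then \eqref{camp} holds for $r\ge s:=4^{-k-1}$. For $r<s$, the iteration of Lemma \ref{flat} bounds the left-hand side of \eqref{camp} by $C(1-\mu)^ks(r/s)^{1+\bar\alpha/2}\le Cr^{1+\alpha}$. \qed

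\section{A maximum principle for $\Phi$}\label{sec:max}
Fix an even function $\zeta\in C_c^\infty((-3,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. For $0\le g\in C_c^\infty(\R)$ let $\omega[g]:=\frac12e^{-|\cdot|}*g$. Then
\begin{equation}\label{omega}
\omega[g]-\omega[g]''=g,\qquad0\le\omega[g]\le\frac12\int_\R g.
\end{equation}
Given $\delta>0$, let $H=H(x_n)$ be a smooth nondecreasing function with $H=0$ for $x_n\le-\delta$ and $H=1$ for $x_n\ge\delta$.

\begin{prop}\label{res}
Let $f\in C_c^2(\R^n)$, $k\ge0$, $\mu>0$ and $0\le g\in C_c^\infty(\R)$ satisfy
\[
\Phi(D^2f)\le k+g(x_n)+\mu\jx\quad\text{in }\R^n.
\]
Then there is $v\in C^{1,1}(\R^n)$, with $\|v\|_\infty\le\|f\|_\infty$, such that almost everywhere
\begin{gather}
HG^-(D^2v)+(1-H)G^+(D^2v)=v-f,\label{res1}\\
\Phi(D^2v)\le\min\Big\{\|\Phi(D^2f)\|_\infty,\ k+\frac12\int_\R g+C_1\mu\jx\Big\}.\label{res2}
\end{gather}
The constant $C_1$ depends only on $n,\lambda,\Lambda$, and not on $\delta$.
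\end{prop}
\begin{proof}
{\bf Step 1: A difference scheme.} For $h>0$ and $A\in\mathcal B^+\cup\mathcal B^-$ put
\[
T_Aw(x):=\frac1{2n}\sum_{i=1}^n\Big[w\big(x+\sqrt{2nh}\,A^{1/2}e_i\big)+w\big(x-\sqrt{2nh}\,A^{1/2}e_i\big)\Big].
\]
These averages commute with each other, and $T_Aw=w+h\tr(AD^2w)+o(h)$ for $w\in C^2$. Below, $A$ ranges over $\mathcal B^+$ and $B$ over $\mathcal B^-$. Let $T^+w:=\sup_AT_Aw$ and $T^-w:=\inf_BT_Bw$. By the contraction principle, the equation
\begin{equation}\label{scheme}
(1+h)v_h=HT^-v_h+(1-H)T^+v_h+hf
\end{equation}
has a bounded uniformly continuous solution, and $\|v_h\|_\infty\le\|f\|_\infty$. Set $\Phi_h:=(T^+v_h-T^-v_h)/h$ and $f_h:=(T^+f-T^-f)/h$. Both functions are nonnegative because $I\in\mathcal B^+\cap\mathcal B^-$, and $f_h\to\Phi(D^2f)$ uniformly as $h\to0$.

{\bf Step 2: The inequality for $\Phi_h$.} Equation \eqref{scheme} can be written in two ways:
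\begin{equation}\label{two}
(1+h)v_h-hf=T^-v_h+h(1-H)\Phi_h=T^+v_h-hH\Phi_h.
\end{equation}
We apply $T_A$ to the first form and $T_B$ to the second, and subtract. Since
\[
T_AT^-v_h\le T_AT_Bv_h=T_BT_Av_h\le T_BT^+v_h,
\]
taking the supremum over $A$ and $B$ gives
\begin{equation}\label{key}
(1+h)\Phi_h\le\mathcal T\Phi_h+hf_h,\qquad\mathcal Tw:=\sup_{A,B}\big[T_A((1-H)w)+T_B(Hw)\big].
\end{equation}
The operator $\mathcal T$ is monotone and positively homogeneous.

{\bf Step 3: Barriers.} Let $\varphi$ be smooth, with $\varphi$ and its derivatives up to order three bounded by a multiple of $\jx$. For fixed $\delta$, Taylor's formula gives $\mathcal T\varphi=\varphi+h\mathcal L\varphi+O(h^{3/2})\jx$, where
\[
\mathcal L\varphi:=\sup_{A,B}\Big[\tr\big(((1-H)A+HB)D^2\varphi\big)+2H'\,(B-A)e_n\cdot\nabla\varphi\Big].
\]
The term $H''(B_{nn}-A_{nn})\varphi$ is absent because $A_{nn}=B_{nn}=1$. For the same reason $\mathcal L\varphi=\varphi''$ if $\varphi$ depends only on $x_n$, and $\mathcal T1=1+O(h^{3/2})$ uniformly in $\R^n$. The last fact and \eqref{key} give
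\begin{equation}\label{sup}
\limsup_{h\to0}\|\Phi_h\|_\infty\le\|\Phi(D^2f)\|_\infty.
\end{equation}
We have $\mathcal L\jx\le C+CH'$ with $C=C(n,\lambda,\Lambda)$. Take
\[
\varphi:=k+\omega[g](x_n)+2\mu\big(\jx+C+C\omega[H'](x_n)\big).
\]
Since $\mathcal L$ is subadditive and $\int_\R H'=1$, \eqref{omega} yields
\[
\varphi-\mathcal L\varphi\ge k+g+2\mu\jx,\qquad2\mu\jx\le\varphi\le k+\frac12\int_\R g+C_1\mu\jx.
\]
Hence $(1+h)\varphi>\mathcal T\varphi+hf_h$ in $\R^n$ for small $h$. The continuous function $\Phi_h/\varphi$ tends to zero at infinity. If its maximum $m$ were larger than $1$, at a maximum point we would have
\[
(1+h)m\varphi\le m\mathcal T\varphi+hf_h\le m(\mathcal T\varphi+hf_h)<(1+h)m\varphi.
\]
Therefore $\Phi_h\le\varphi$.

{\bf Step 4: Passage to the limit.} Comparing \eqref{scheme} with its translate, we find
\[
\|v_h(\cdot+y)-v_h\|_\infty\le\big(\|H'\|_\infty\|\Phi_h\|_\infty+\|\nabla f\|_\infty\big)|y|.
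\]
So $v_h\to v$ locally uniformly along a sequence $h\to0$. Then $(T_Av_h-v_h)/h\to\tr(AD^2v)$ in the sense of distributions, and likewise for $B$. By \eqref{two} and \eqref{sup}, $\tr(AD^2v)$ is bounded above and $\tr(BD^2v)$ is bounded below, uniformly in $A$ and $B$. Applying \eqref{gapeq} to the mollifications of $v$, and recalling that $G^-\le G^+$, we get $v\in C^{1,1}(\R^n)$.

Since $(T_Av_h-T_Bv_h)/h\le\Phi_h$, Step 3 gives \eqref{res2}. Finally, the scheme is monotone and consistent, so $v$ solves \eqref{res1} in the viscosity sense \cite{BS}, and hence almost everywhere.
\end{proof}

We now use Proposition \ref{res} to carry a bound for $\Phi(D^2u)$ closer to the interface with almost no loss.

\begin{defn}
A continuous function $u$ is a \emph{$\delta$-solution} in $B_r$ if, in the viscosity sense, $G^-(D^2u)\le0\le G^+(D^2u)$ in $B_r$ and
\[
G^-(D^2u)=0\ \text{ in }B_r\cap\{x_n>\delta\},\qquad G^+(D^2u)=0\ \text{ in }B_r\cap\{x_n<-\delta\}.
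\]
For such a function, and for $d>\delta$, we write $u\in\cC(r,d,K)$ if
\begin{itemize}
\item[(i)] $\Phi(D^2u)\le K$ in $B_r\cap\{|x_n|\ge d\}$;
\item[(ii)] there is $w\in C^2(B_r)$ with $|D^2w|\le4C_*K$ and $|u-w|\le Kd^2$ in $B_r$.
\end{itemize}
\end{defn}

These properties are unaffected by adding an affine function to $u$, and they persist when $d$ is increased. Put
\[
R_0:=6(1+C_1),\qquad E_0:=\overline{B_{R_0}}\cap\{|x_n|\ge1/R_0\}.
\]

\begin{lem}\label{step}
There are $\theta,\ep_0\in(0,1/2)$ with the following property. Let $0<\ep\le\ep_0$ and $0\le\sigma\le1/2$. Let $u\in\cC(1/\ep,\ep^5,1)$ be an $\ep^{15}$-solution in $B_{1/\ep}$, with $\Phi(D^2u)\le1-\sigma$ on $E_0$. Then
\[
u\in\cC\big(1,\ \ep^7,\ 1-\sigma/2+\ep^\theta\big).
\]
\end{lem}
\begin{proof}
Write $R=1/\ep$, $d=\ep^5$ and $\delta=\ep^{15}=d^3$, and let $w$ be as in (ii). The constants below do not depend on $\ep$ or $\sigma$.

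{\bf Step 1: Construction of the datum.} By Lemma \ref{gap}, $|D^2u|\le C_*$ where $|x_n|\ge d$. Since $|u-w|\le d^2$, interpolation gives $|\nabla(u-w)|\le Cd$ in $B_{R-1}\cap\{|x_n|\ge2d\}$. Therefore
\[
\tilde f:=u+\zeta(x_n/d)(w-u)
\]
is $C^2$ in $B_{R-1}$, with $|D^2\tilde f|\le C$. After subtracting the same affine function from $u$ and $w$, we may assume that $\tilde f$ and $\nabla\tilde f$ vanish at $0$. Then $f:=\zeta(4|x|/R)\tilde f$ belongs to $C_c^2(\R^n)$ and satisfies
\[
|D^2f|\le C,\qquad|f|\le CR^2,\qquad|f-u|\le d^2\zeta(x_n/d)\ \text{ in }B_{R/2}.
\]
In $B_{R/2}\cap\{|x_n|>3d\}$ we have $f=u$. There $\Phi(D^2f)\le1$, and $\Phi(D^2f)\le1-\sigma$ unless $|x_n|<1/R_0$ or $|x|>R_0$. Consequently, in all of $\R^n$,
\[
\Phi(D^2f)\le1-\sigma+\Big[\sigma\zeta(R_0x_n)+C\zeta\Big(\frac{x_n}{2d}\Big)\Big]+\Big(\frac\sigma{R_0}+C\ep\Big)\jx.
\]
Let $v$ be given by Proposition \ref{res}. Then $\Phi(D^2v)\le C$ in $\R^n$, and
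\begin{equation}\label{Phiv}
\Phi(D^2v)\le1-\sigma+\frac{3(1+C_1)\sigma}{R_0}+C\ep=1-\frac\sigma2+C\ep\quad\text{a.e.\ in }B_2.
\end{equation}

{\bf Step 2: Comparison of $u$ and $v$.} By \eqref{res1},
\begin{equation}\label{Gv}
G^+(D^2v)=v-f+H\Phi(D^2v),\qquad G^-(D^2v)=v-f-(1-H)\Phi(D^2v).
\end{equation}
We apply \eqref{diff} with $G^-$ in $\{x_n>\delta\}$ and with $G^+$ in $\{x_n<2\delta\}$. This gives
\[
\cN(D^2(u-v))\ge f-v-C\zeta(x_n/\delta).
\]
Using instead $G^+$ in $\{x_n<-\delta\}$ and $G^-$ in $\{x_n>-2\delta\}$, we get $\cN(D^2(v-u))\ge v-f-C\zeta(x_n/\delta)$. So both functions $z=\pm(u-v)$ satisfy
\[
z-\cN(D^2z)\le\tilde g(x_n):=d^2\zeta(x_n/d)+C\zeta(x_n/\delta)\quad\text{in }B_{R/2},
\]
and they are bounded there by $CR^2$. For small $c$, the function
\[
\psi:=\omega[\tilde g](x_n)+CR^2e^{c(\jx-R/2)}
\]
satisfies $\psi-\cN(D^2\psi)\ge\tilde g$, and $\psi\ge z$ on $\p B_{R/2}$. Hence $z\le\psi$ in $B_{R/2}$. Since $\int_\R\tilde g\le Cd^3$, we obtain
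\begin{equation}\label{close}
|u-v|\le C\ep^{15}\quad\text{in }B_2.
\end{equation}

{\bf Step 3: Conclusion.} In $B_2$ we now have $|v-f|\le Cd^2$. For small $\ep$, \eqref{Phiv}, \eqref{Gv} and \eqref{gapeq} give $|D^2v|\le2C_*$ there. Let $\bar u$ and $\bar v$ be the convolutions of $u$ and $v$ with a radial mollifier at scale $s:=\ep^{7+1/4}$. In $B_1$ we have $|D^2\bar v|\le2C_*$ and $|u-\bar v|\le C\ep^{15}+Cs^2\le\ep^{14}/2$. This proves (ii).

Let $x\in B_1$ with $|x_n|\ge\ep^7$. In $B_{\ep^7/2}(x)$ the function $u$ solves a concave or a convex equation, and it differs from the tangent plane of $v$ at $x$ by at most $C\ep^{14}$. If $\gamma_0\in(0,1)$ is the Evans--Krylov exponent, the $C^{\gamma_0}$ seminorm of $D^2u$ in $B_{\ep^7/4}(x)$ is therefore at most $C\ep^{-7\gamma_0}$. With \eqref{close} this gives
\[
|D^2u(x)-D^2\bar v(x)|\le|D^2(u-\bar u)(x)|+|D^2(\bar u-\bar v)(x)|\le C\ep^{\gamma_0/4}+C\ep^{1/2}.
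\]
Since $\Phi$ is convex, $\bar v$ inherits the bound \eqref{Phiv} in $B_1$. Thus $\Phi(D^2u(x))\le1-\sigma/2+C\ep^{\gamma_0/4}$, and (i) holds with $\theta=\gamma_0/8$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:C11}
\begin{prop}\label{normal}
Let $u$ be a solution in $B_2$ with $|u(x)-x_n|\le\ep_0^{16}|x|^{1+\alpha}$. Then $|D^2u(te_n)|\le C$ for $0<|t|<1$.
\end{prop}
\begin{proof}
Starting from $\ep_0$ and $r_0=1$, define
\[
\ep_{k+1}:=\ep_k^{1+\alpha/16},\qquad r_{k+1}:=\ep_kr_k.
\]
Then $\ep_0^{16}r_k^\alpha=\ep_k^{16}$, so $u$ is an $\ep_k^{16}r_k$-solution in $B_{r_k}$. By the Evans--Krylov estimate, and taking $w=0$, we have $u\in\cC(1,\ep_0^6,K_0)$ for a constant $K_0$. Let $K_{k+1}:=(1+\ep_k^\theta)K_k$. We claim that
\[
u\in\cC(r_k,\ep_k^6r_k,K_k)\quad\text{for all }k\ge0.
\]
Indeed, if this holds for $k$, then $u(r_{k+1}x)/(K_kr_{k+1}^2)$ satisfies the hypotheses of Lemma \ref{step} with $\ep=\ep_k$ and $\sigma=0$. Hence $u\in\cC(r_{k+1},\ep_k^7r_{k+1},K_{k+1})$, and the claim follows because $\ep_k^7\le\ep_{k+1}^6$.

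Since $\sum_k\ep_k^\theta<\infty$, the sequence $K_k$ is bounded. If $r_{k+1}\le|t|<r_k$, then $|t|\ge\ep_k^6r_k$, and Lemma \ref{gap} gives $|D^2u(te_n)|\le C_*K_k\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $|u|\le1$ in $B_1$, and let $x\in B_{1/2}$ satisfy $u(x)\ne0$ and $p:=|\nabla u(x)|>0$. Put $r:=cp^{1/\alpha}$ with $c$ small. By Theorem \ref{thm1} we have $B_{3r}(x)\subset B_{3/4}$ and $p/2\le|\nabla u|\le2p$ in $B_{3r}(x)$.

If $u$ has no zero in $B_r(x)$, the Evans--Krylov estimate for $u-u(x)$ gives $|D^2u(x)|\le Cp/r$. Otherwise let $z$ be a zero closest to $x$. Then $x-z$ is parallel to $\nabla u(z)$, and after a rotation $\nabla u(z)=qe_n$ with $p/2\le q\le2p$. The solution $\tilde u(y):=u(z+ry)/(qr)$ satisfies
\[
|\tilde u(y)-y_n|\le Cc^\alpha|y|^{1+\alpha}\le\ep_0^{16}|y|^{1+\alpha}\quad\text{in }B_2.
\]
Proposition \ref{normal} gives again $|D^2u(x)|\le Cp/r$. This proves \eqref{hess}.

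Near a regular point, $\{u=0\}$ is a $C^1$ graph, $\nabla u$ is continuous, and $D^2u$ is bounded off the graph. So $u$ is $C^{1,1}$ there, and $\cR$ is $C^{1,1}$ by the implicit function theorem.

Finally, suppose that $u$ is $C^2$ near a regular point. Then both $\Fn(D^2u)$ and $\Fp(D^2u)$ vanish on $\Gamma$ near that point, and so $D^2u=0$ there by Lemma \ref{gap}. Thus $\nabla u$ is locally constant along $\Gamma$, and $\Gamma$ is flat. \qed

\begin{remark}
Curved interfaces occur for every pair of operators. The solution in an annulus with boundary values $1$ and $-1$ is radial by uniqueness, and by the Hopf lemma $\cR$ contains a sphere. This solution is not $C^2$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec:C2a}
Let $\cP$ be the set of piecewise quadratic solutions of \eqref{T}, that is, of functions
\[
P=Q+\frac J2(x_n^+)^2,\qquad G^+(D^2Q)=0,\qquad J=J(P):=-G^-(D^2Q),
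\]
where $Q$ is a polynomial of degree at most two. The set $\cP$ contains the affine functions. Both $\cP$ and $J$ are invariant under quadratic rescaling and under the addition of affine functions. On either side of $\{x_n=0\}$ we have $\Phi(D^2P)=J$.

Our first lemma holds for all operators. It says that if Lemma \ref{step} gives no decay, then $u$ is close to an element of $\cP$ which is not affine.

\begin{lem}\label{dich}
For every $\eta>0$ there are $\sigma\in(0,1/2)$ and $\bar\ep\in(0,\ep_0)$ with the following property. Let $\ep\le\bar\ep$ and let $u\in\cC(1/\ep,\ep^5,1)$ be an $\ep^{15}$-solution in $B_{1/\ep}$. If $\max_{E_0}\Phi(D^2u)>1-\sigma$, then $|u-P|\le\eta$ in $B_1$ for some $P\in\cP$ with $J(P)=1$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $u_k$ with $\sigma_k,\ep_k\to0$. By (ii), after subtracting affine functions, a subsequence converges locally uniformly to a function $v$ on $\R^n$ with bounded second derivatives. By the Evans--Krylov estimate the convergence is locally $C^2$ in $\{x_n\ne0\}$. Hence $v$ solves \eqref{T}, $\Phi(D^2v)\le1$, and $\Phi(D^2v(y))=1$ for some $y\in E_0$. It suffices to show that $v\in\cP$.

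Suppose that $y_n>0$. In $\{x_n>0\}$ we have $\Phi(D^2v)=G^+(D^2v)$. Choose $A$ in the closure of $\mathcal B^+$ with $\tr(AD^2v(y))=1$. Since $G^-$ is concave, $G^-(D^2T_Av)\ge0$ on any compact subset of this half space for small $h$, and so $\cN(D^2(T_Av-v))\ge0$ there. Dividing by $h$ and letting $h\to0$, we see that $\tr(AD^2v)$ is a subsolution for $\cN$. It has a maximum at $y$, so it is constant. Thus $G^+(D^2v)=1$ in $\{x_n>0\}$.

It follows that $v-\frac12(x_n^+)^2$ solves $G^+=0$ almost everywhere in $\R^n$. Having bounded second derivatives, it is a quadratic polynomial by the Evans--Krylov estimate. So $v\in\cP$. If $y_n<0$, the same argument shows that $G^-(D^2v)=-1$ in $\{x_n<0\}$ and that $v+\frac12(x_n^-)^2$ is a quadratic polynomial, with the same conclusion.
\end{proof}

The additional assumption of Theorem \ref{thm3} enters only through the next lemma.

\begin{lem}\label{impr}
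Assume that either \eqref{S} holds or $\Lambda/\lambda\le1+c_n$, and let $\beta:=1/(2n)$. There are $\rho,\eta_0\in(0,1)$ with the following property. Let $\eta\le\eta_0$, let $u$ be an $\eta^{2n}$-solution in $B_1$, and let $P\in\cP$ satisfy $1/2\le J(P)\le2$ and $|u-P|\le\eta$ in $B_1$. Then there is $P'\in\cP$ with
\[
|u-P'|\le\eta\rho^{2+\beta}\ \text{ in }B_\rho,\qquad|J(P')-J(P)|\le C\eta.
\]
\end{lem}
\begin{proof}
Suppose that the statement fails, with the constants $\rho,C$ found below, for $u_k,P_k$ and $\eta_k\to0$. Under \eqref{S} the operators are fixed. To obtain the existence of $c_n$ in the other case, we let them vary with $k$, with $\Lambda_k/\lambda_k\to1$.

Let $z_k:=(u_k-P_k)/\eta_k$. We have $G^+(D^2P_k)\le2$ and $G^-(D^2P_k)\ge-2$. As in Step 2 of Lemma \ref{step}, \eqref{diff} gives
\[
\cN(\pm D^2z_k)\ge-g_k(x_n),\qquad g_k(t):=2\eta_k^{-1}\zeta(t/\eta_k^{2n}).
\]
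Since $\|g_k(x_n)\|_{L^n(B_1)}\le C\eta_k$, a subsequence of $z_k$ converges locally uniformly to some $z$. By \eqref{omega}, $\cN(D^2(\pm z_k-\omega[g_k]))\ge-\omega[g_k]$ and $\omega[g_k]\to0$ uniformly. So $\cN(\pm D^2z)\ge0$ in $B_1$.

Let $M_k$ be the Hessian of $P_k$ in $\{x_n>0\}$. Then $G^-(M_k)=0$ and $\Phi(M_k)\in[1/2,2]$. In $\{x_n>\eta_k^{2n}\}$ the function $z_k$ solves $\eta_k^{-1}G^-(M_k+\eta_kD^2z_k)=0$. Along a subsequence these operators converge locally uniformly to a linear one. Under \eqref{S} this holds because, by Lemma \ref{gap}, the $M_k$ stay in a compact set of nonzero matrices. In the other case it holds because $\mathcal B^-$ shrinks to $\{I\}$. The same applies in $\{x_n<0\}$. Hence $z$ solves a linear elliptic equation with constant coefficients in each half ball.

By Theorem \ref{DFS}, $z\in C^{1,\bar\alpha}_{\rm loc}$. By linearity the theorem also applies to tangential difference quotients, so all tangential derivatives of $z$ have interior $C^{1,\bar\alpha}$ bounds. The equations then bound the derivatives of $z$ up to order three in each half of $B_{1/2}$. Moreover, the two second order Taylor polynomials at $0$ differ only in the coefficient of $x_n^2$. They form a function $Z=Q+\frac j2(x_n^+)^2$, with coefficients bounded by $C$, which solves the same linear equations and satisfies $|z-Z|\le C|x|^3$. Fix $\rho<1/2$ with $C\rho^3\le\rho^{2+\beta}/2$.

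The function $P_k+\eta_kZ$ satisfies $G^-=o(\eta_k)$ in $\{x_n>0\}$ and $G^+=o(\eta_k)$ in $\{x_n<0\}$. Adding $o(\eta_k)$ multiples of $(x_n^+)^2$ and $(x_n^-)^2$, we obtain an element of $\cP$. For large $k$ it satisfies the conclusion, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
With the constants of Lemma \ref{impr}, fix $\eta\le\eta_0$ such that $C\eta\sum_{j\ge0}\rho^{j\beta}\le1/2$. Let $\sigma,\bar\ep$ be given by Lemma \ref{dich}. Fix $\ep\le\bar\ep$ with $\ep^\theta\le\sigma/4$. Let $\kappa:=\min\{\ep^{16},\eta^{2n}\}$, and choose $0<\gamma\le\min\{\beta,\gamma_0\}$ with $1-\sigma/4\le\ep^\gamma$.

\medskip
\noindent{\em Claim: If $u$ is a solution in $B_2$ and $|u(x)-x_n|\le\kappa|x|^2$, then}
\begin{equation}\label{camp2}
\inf_{P\in\cP}\|u-P\|_{L^\infty(B_r)}\le Cr^{2+\gamma},\qquad0<r\le1.
\end{equation}

\noindent{\em Proof of the claim:} As before, $u\in\cC(1,\ep^6,K_0)$ for a constant $K_0$. Let $r_k:=\ep^k$ and $K_k:=(1-\sigma/4)^kK_0\le K_0r_k^\gamma$. Suppose that $u\in\cC(r_k,\ep^6r_k,K_k)$. By (ii), \eqref{camp2} holds for $r_{k+1}\le r\le r_k$ with $P$ affine. The function $u_k(x):=u(r_{k+1}x)/(K_kr_{k+1}^2)$ is an $\ep^{15}$-solution in $B_{1/\ep}$ and belongs to $\cC(1/\ep,\ep^5,1)$. If $\Phi(D^2u_k)\le1-\sigma$ on $E_0$, Lemma \ref{step} gives $u\in\cC(r_{k+1},\ep^6r_{k+1},K_{k+1})$, and we continue.

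If this never stops, the claim is proven. If it stops at the index $k$, Lemma \ref{dich} gives $|u_k-P|\le\eta$ in $B_1$ with $J(P)=1$. For each $j\ge0$, the function $\rho^{-2j}u_k(\rho^jx)$ is an $\eta^{2n}\rho^j$-solution in $B_1$, and $\eta^{2n}\rho^j=(\eta\rho^{j\beta})^{2n}$. So Lemma \ref{impr} can be iterated with errors $\eta\rho^{j\beta}$, and $J$ stays in $[1/2,2]$ by the choice of $\eta$. For $r\le r_{k+1}$ the left-hand side of \eqref{camp2} is then at most $CK_kr_{k+1}^2(r/r_{k+1})^{2+\beta}\le Cr^{2+\gamma}$. The claim follows.

\medskip
Now let $u$ be any solution and let $z_0\in\cR$. By Theorem \ref{thm2}, the claim applies at every $z\in\Gamma$ near $z_0$, after a rotation, a multiplication, and a dilation by a factor independent of $z$. Let $x\notin\Gamma$ be close to $z_0$, let $z$ be a closest point of $\Gamma$, and let $d=|x-z|$. The ball $B_d(x)$ lies in one phase, and on the corresponding side of the tangent plane at $z$. By \eqref{camp2}, in this ball $u$ is within $Cd^{2+\gamma}$ of a quadratic polynomial which solves the same equation; here $C$ depends also on $u$ and $z_0$. The Evans--Krylov estimate for the difference gives
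\[
[D^2u]_{C^\gamma(B_{d/2}(x))}\le C.
\]
Both phases are Lipschitz domains near $z_0$, so the usual chaining argument shows that $D^2u$ is $C^\gamma$ up to $\Gamma$ from each side. The implicit function theorem, applied to a $C^{2,\gamma}$ extension of $u$ from one side, shows that $\Gamma$ is $C^{2,\gamma}$ near $z_0$. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec:glob}
By Lemma \ref{gap} we have $u\Delta u\ge0$ in $\{u\ne0\}$, so $|u|$ is subharmonic. The same sign appears in the two-phase obstacle problem, whose solutions are $C^{1,1}$ by \cite{U,Sh}. Here we exploit it through a lower bound for Almgren's frequency. Put
\[
S_v(r):=\Big(\frac1{|\p B_r|}\int_{\p B_r}v^2\Big)^{1/2}.
\]
For a solution $v$ we have $\sup_{B_{r/2}}|v|\le C(n)S_v(r)$.

\begin{lem}\label{freq}
Let $\Lambda/\lambda\le1+c_n$, with $c_n$ small. Let $v$ be a solution in $B_5$ with $v(0)=0$, $S_v(1)=1$ and $S_v(s)\le s^2$ for $1\le s\le4$. Then $|\nabla v(0)|^2\ge c(n)a$.
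\end{lem}
\begin{proof}
In this proof all constants depend only on $n$. Note that $a\le Cc_n$, and that $\|v\|_{C^{1,\alpha}(B_{3/2})}\le C$ by Theorem \ref{thm1}.

For $r\le1$ let $v_r$ be the harmonic function in $B_r$ equal to $v$ on $\p B_r$. The boundary $C^{1,\alpha}$ estimate gives $|D^2v_r|\le C(r-|x|)^{\alpha-1}$. Since $|\mathcal F^\pm(M)|\le\Lambda a|M|$ for traceless $M$, the last line of \eqref{P} yields
\[
\Mp(\pm D^2(v-v_r))\ge-Ca(r-|x|)^{\alpha-1}\quad\text{in }B_r.
\]
Comparison with the concave barrier $Car^\alpha(r^2-|x|^2)^{1/2}$ gives $|v-v_r|\le Car^{1+\alpha}$. Hence $|\nabla v_r(0)-\nabla v_{r/2}(0)|\le Car^\alpha$. Since $\nabla v_r(0)\to\nabla v(0)$ as $r\to0$, summing over dyadic radii we find
\begin{equation}\label{low}
|v_1(0)|+|\nabla v_1(0)-\nabla v(0)|\le Ca.
\end{equation}

Apply the divergence theorem to $(\pm v-t)^+\nabla v$ and let $t\downarrow0$. Since $S_v'(1)\le2$, we get
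\[
2|\p B_1|\ge\int_{\p B_1}v\,\p_rv=\int_{B_1}|\nabla v|^2+\int_{B_1\cap\{v\ne0\}}v\Delta v.
\]
The Dirichlet principle and the expansion of $v_1$ in spherical harmonics give
\[
\int_{B_1}|\nabla v|^2\ge\int_{B_1}|\nabla v_1|^2\ge|\p B_1|\big(2-2v_1(0)^2-|\nabla v_1(0)|^2\big).
\]
Combining these inequalities with \eqref{low} and Lemma \ref{gap}, we obtain
\begin{equation}\label{absorb}
aD\le C\big(a^2+|\nabla v(0)|^2\big),\qquad D:=\min_\pm\int_{B_1\cap\{\pm v>0\}}|v|\,|(D^2v)^\circ|.
\end{equation}

We claim that $D\ge c$ if $c_n$ and $|\nabla v(0)|$ are smaller than a dimensional constant. Otherwise there is a sequence of such functions along which $D$, $|\nabla v(0)|$ and $\Lambda/\lambda-1$ tend to zero. A subsequence converges in $C^1(\overline{B_1})$ to a harmonic function which is not identically zero and vanishes at $0$ with its gradient. The limit changes sign and is not affine. By analyticity, each of its phases contains a closed ball on which its Hessian does not vanish. On these balls the convergence is $C^2$ by the Evans--Krylov estimate, which contradicts $D\to0$.

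For small $c_n$ the lemma now follows from \eqref{absorb}. (If $|\nabla v(0)|$ is not small, there is nothing to prove.)
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Let $|u|\le1$ in $B_1$, let $z\in B_{3/4}$ be a zero of $u$, and put $p:=|\nabla u(z)|$. We first show that
\begin{equation}\label{growth}
\sup_{B_r(z)}|u|\le C(r^2+pr),\qquad0<r\le1/10.
\end{equation}
Write $S=S_{u(z+\cdot)}$. For $p'>p$ let $m$ be the supremum of $S(r)/(r^2+p'r)$ over $0<r\le1/5$. The quotient has limit at most $1$ as $r\to0$, and it is at most $625$ for $r\ge1/25$. So if $m>625$, the supremum is attained at some $r\in(0,1/25)$. Then $v(x):=u(z+rx)/S(r)$ satisfies the hypotheses of Lemma \ref{freq}, and $|\nabla v(0)|\le1/m$. Hence $m\le Ca^{-1/2}$. Letting $p'\downarrow p$ we obtain \eqref{growth}.

Next we bound $D^2u(x)$ for $x\in B_{1/2}$ with $u(x)\ne0$. Let $d$ be the distance from $x$ to $\{u=0\}$. If $d\ge1/20$ we use the Evans--Krylov estimate. Otherwise let $z$ be a closest zero, and put $r:=\min\{p,1/10\}$. Since $p\le C$, we have $r\le p\le Cr$. If $p>0$, the solution $u(z+ry)/(pr)$ is bounded by $C$ in $B_1$, by \eqref{growth}, and its gradient at $0$ has length one. By Theorem \ref{thm1} its gradient has length at least $1/2$ in some ball $B_c$. So \eqref{hess} gives $|D^2u(x)|\le C$ if $d<cr$. If instead $d\ge cr$, which includes the case $p=0$, then $|u|\le Cd^2$ in $B_d(x)$ by \eqref{growth}. The Evans--Krylov estimate then gives the same bound.

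Thus $\nabla u$ is locally Lipschitz in $B_{1/2}\setminus\Sigma$, with a uniform constant. As it is continuous and vanishes on $\Sigma$, it is Lipschitz in $B_{1/2}$ with the same constant. \qed

\section{Proof of Theorem \ref{thm5}}\label{sec:gen}
As in the generic regularity theory for the obstacle problem \cite{FRS}, we study the value of $t$ at which the interface passes through a given point.

{\bf Step 1: The crossing times are Lipschitz.} By Remark \ref{exist}, $u_t$ exists and is unique. The function $t\mapsto u_t(x)$ is continuous and nondecreasing, and it has the sign of $t$ for $|t|>\|f\|_\infty$. So $\{t:u_t(x)=0\}$ is a nonempty compact interval $[\tau_-(x),\tau_+(x)]$, and $\tau_\pm=-f$ on $\p\Om$.

The solutions of $\mathcal M^\pm(D^2\psi^\pm)=0$ with boundary datum $f$ are Lipschitz in $\overline\Om$ \cite{SS}, say with constant $L$. Since $\psi^-+t\le u_t\le\psi^++t$, the inequality
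\[
u_t(x+\xi)\le u_{t+L|\xi|}(x)
\]
holds on the boundary of $\Om\cap(\Om-\xi)$, for every $\xi\in\R^n$. By Lemma \ref{comp} it holds in the interior as well. Consequently $\tau_+$ and $\tau_-$ are $L$-Lipschitz in $\overline\Om$.

{\bf Step 2: A nonzero gradient of $\tau_\pm$ gives a regular point.} Suppose that $\tau_+$ is differentiable at $x_0\in\Om$, with $\nabla\tau_+(x_0)\ne0$. Put $t=\tau_+(x_0)$ and $e=-\nabla\tau_+(x_0)/|\nabla\tau_+(x_0)|$. For fixed $\rho\in(0,1/2)$ and all small $r$,
\[
B_{(1-\rho/2)r}(x_0+re)\subset\{\tau_+<t\}=\{u_t>0\}.
\]
The Harnack inequality and the Hopf barrier in this ball give
\[
u_t(x_0+\rho re)\ge c\rho\,u_t(x_0+re),
\]
with $c$ independent of $\rho$. Choose $\rho$ with $\rho^{\alpha/2}\le c$. Then, for a fixed small $r$ and all $k\ge0$,
\[
u_t(x_0+\rho^kre)\ge\rho^{k(1+\alpha/2)}u_t(x_0+re)>0.
\]
By Theorem \ref{thm1} this forces $\nabla u_t(x_0)\ne0$. In particular $u_t<0$, that is $\tau_->t$, at points arbitrarily close to $x_0$. Hence $\tau_-(x_0)=\tau_+(x_0)$. The same conclusions hold, by the symmetric argument, if $\tau_-$ has a nonzero gradient at $x_0$.

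{\bf Step 3: Conclusion.} By Step 2, $\nabla\tau_+=\nabla\tau_-=0$ almost everywhere in $\{\tau_-<\tau_+\}$. So the Lipschitz function $\tau_+-\tau_-$ has zero gradient almost everywhere in $\Om$. It vanishes on $\p\Om$, hence $\tau_+=\tau_-=:\tau$ and $\{u_t=0\}=\{\tau=t\}$ for every $t$.

Let $Z$ be the set of points of $\Om$ where $\tau$ is not differentiable or has zero gradient. By Step 2, $\Sigma(u_t)\subset Z\cap\{\tau=t\}$. The coarea formula gives
\[
\int_\R\mathcal H^{n-1}(\Om\cap\{\tau=t\})\,dt\le L|\Om|,\qquad\int_\R\mathcal H^{n-1}(Z\cap\{\tau=t\})\,dt=\int_Z|\nabla\tau|=0,
\]
and the theorem follows. \qed

\end{document}
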